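\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\VSe}{\V\text{-}\mathsf{Cat}_{\mathsf{sep}}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tP}{\mathbb{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lu}{\mathsf{lu}}
\newcommand{\ru}{\mathsf{ru}}
\newcommand{\can}{\mathsf{c}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\ue}[2]{#1\ \mathtt{to}\ {\ast}.\ #2}
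\newcommand{\te}[2]{\mathtt{pm}\ #1\ \mathtt{to}\ x\otimes y.\ #2}
\newcommand{\rn}[1]{\textbf{(#1)}}

\title{A Short Proof of Completeness for Linear $\lambda$-Calculus\\
over Generalised Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlqvist and Neves showed that linear $\lambda$-calculus, with equations
labelled in a quantale $\V$, is sound and complete for autonomous categories
enriched over generalised metric spaces, and is an internal language for them.
Their proof rests on the corresponding unenriched theorems and enriches each of
these in turn.

We prove both results directly, in their original generality. The main step is a
short lemma: substituting a tensor of variables for a variable is an
\emph{isometry} for the provable distance. The structure of the syntactic
category, its laws, its enrichment, and completeness are all read off from this
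lemma. The only outside result that we use is Mac Lane's coherence theorem.
\end{abstract}

\section{Introduction}

Two programs that are not equivalent may still be close, for instance in running
time or in output distribution. Dahlqvist and Neves~\cite{DN22} express this in
linear $\lambda$-calculus by equations $v=_q w$ whose label $q$ belongs to a
quantale $\V$. Depending on $\V$, such an equation is an inequality or a bound on
a metric or ultrametric distance. Their main theorem says that a natural
deductive system for these equations is sound and complete for suitably enriched
autonomous (\emph{i.e.}\ symmetric monoidal closed) categories, and that every
such category can be recovered from its own theory.

Our proof of this theorem is based on evaluating programs at \emph{patterns},
such as $x\otimes y$ or $\ast\otimes(x\otimes y)$. To illustrate, let
$\mathtt{wait}_n$ delay its argument by $n$ seconds, and consider the programs
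\[
  g_{n,m}\ =\ \te{z}{\mathtt{wait}_n(x)\otimes\mathtt{wait}_m(y)}.
\]
Replacing $z$ by $x\otimes y$ reduces $g_{n,m}$ to its body, and pattern matching
restores it. Neither step increases distances, so both preserve them. Thus a
program on a tensor type can be defined, tested for equality, and measured by
looking at its value on a single pattern.

\medskip\noindent
\textbf{Contributions.} We give a self-contained proof of the soundness,
completeness, and internal language theorems of~\cite{DN22}, including their
symmetric versions. The original argument has two layers. The first consists of
unenriched theorems on completeness, on functors induced by models, and on
internal languages, whose details are referred to the literature. The second
proves an enriched counterpart of each, together with a smallness theorem. We keep
the same syntactic category, but use none of these intermediate results. There are
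three simplifications.
\begin{enumerate}
\item One isometry (Lemma~\ref{lem:pattern}) handles both layers of the
completeness proof. Each law of autonomous categories becomes an evaluation at a
pattern, with no nested pattern matching and no commuting conversions. The
enrichment is visible in the formulas that define the structure.
\item We parse terms so that $\lambda$ is the only binder. Every induction on
terms then has three cases instead of eight, and we give all of them.
\item The internal language theorem comes down to the fact that interpretation is
an isometry on hom-sets. Smallness and the enrichment of both functors follow at
once.
\end{enumerate}

\noindent
\textbf{Outline.} Section~\ref{sec:calc} presents the calculus and its
interpretation. Section~\ref{sec:main} recalls $\V$-equations and their models,
and proves the two theorems. Section~\ref{sec:concl} records where the hypotheses
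on $\V$ are used.

\medskip\noindent
\textbf{Related work.} Labelled equations of this kind come from quantitative
algebra~\cite{MPP16}. The definitions and the two theorems below are those
of~\cite{DN22}, and so is the argument for Lemma~\ref{lem:arch}. Our soundness
proof is theirs, arranged to treat all constructors together. The journal
version~\cite{DN23a} retains the two layers and adds an equivalence between
categories of theories and of models. Later work covers graded
modalities~\cite{DN23b} and additive disjunction~\cite{NS26}, and~\cite{LRSZ24}
develops a counterpart for string diagrams. The unenriched correspondence is
established in~\cite{BBPH92,MRA93}.

Our tools also have classical origins. Without distances,
Lemma~\ref{lem:pattern} says that terms form a representable
multicategory~\cite{Lam69,Her00}; see~\cite{Sav24} for the use of this viewpoint in
building syntactic models. Checking monoidal diagrams on generic elements is
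familiar from tensor products of modules and was made systematic by
Jay~\cite{Jay89}. Expressing all binders through $\lambda$ is Church's
device~\cite{Chu40}. What we add is the observation that the representability
bijection is an isometry, and the derivation of the enriched theorem from it. No
theory of multicategories is needed.

\section{Linear $\lambda$-calculus with a single binder}
\label{sec:calc}

Types are generated from a class $G$ of ground types by $\tI$, $\otimes$, and
$\multimap$. A class $\Sigma$ of operation symbols
$f:\tA_1,\dots,\tA_n\to\tA$, with $n\ge1$, is given. A context is a list of
distinct typed variables, and contexts written side by side are disjoint. A
\emph{shuffle} $E\in\mathrm{Sf}(\Gamma_1;\dots;\Gamma_n)$ interleaves the
$\Gamma_i$ while keeping the order within each~\cite{Shu21,DN22}. Terms are taken
up to renaming of bound variables and are formed by three rules:
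\begin{gather*}
  \frac{}{x:\tA\rhd x:\tA}
  \qquad\qquad
  \frac{\Gamma,x:\tA\rhd v:\tB}{\Gamma\rhd\lambda x:\tA.\,v:\tA\multimap\tB}
  \\[6pt]
  \frac{\Gamma_i\rhd v_i:\tA_i\qquad o:\tA_1,\dots,\tA_n\to\tA\qquad
        E\in\mathrm{Sf}(\Gamma_1;\dots;\Gamma_n)}
       {E\rhd o(v_1,\dots,v_n):\tA}
\end{gather*}
Here $o$ ranges over the \emph{operations} of Fig.~\ref{fig:ops}. In the last row
we regard $\te{v}{w}$ as an operation applied to $v$ and
$\lambda x.\lambda y.\,w$, and allow only second arguments of this shape. The
judgements are therefore exactly those of~\cite{DN22}. Each has a unique
derivation: $\Gamma_i$ must be the restriction of $E$ to the free variables of
$v_i$, and the types of subterms are then determined inductively.

\begin{figure}[ht]
\[
\begin{array}{l|l|l}
  o(v_1,\dots,v_n) & \text{sort of } o & \sem{o}\\ \hline
  f(v_1,\dots,v_n) & \tA_1,\dots,\tA_n\to\tA & \sem{f}\\
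  \ast & \to\tI & \id\\
  v\otimes w & \tA,\ \tB\to\tA\otimes\tB & \id\\
  v\,w & \tA\multimap\tB,\ \tA\to\tB & \app\\
  \ue{v}{w} & \tI,\ \tA\to\tA & \lu\\
  \te{v}{w} & \tA\otimes\tB,\ \tA\multimap(\tB\multimap\tC)\to\tC &
     \mathsf{e}=\app\circ(\app\otimes\id)\circ\alpha\circ\sw
\end{array}
\]
\caption{Operations and their interpretation.}
\label{fig:ops}
\end{figure}

A \emph{pattern} is a term built from variables using only $\ast$ and $\otimes$.
Iterated tensors are bracketed to the left, and an empty tensor is the unit. A
context $\Gamma$ with variables $x_1,\dots,x_n$ has the pattern
$p_\Gamma=x_1\otimes\dots\otimes x_n$, which is $\ast$ when $n=0$.

Let $\catC$ be an autonomous category, with associator
$\alpha:X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$, unitors $\lu$ and $\ru$,
and symmetry $\sw$. Evaluation $\app$ and currying $\Lambda$ are characterised by
\begin{equation}\label{eq:adj}
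  \app\circ(\Lambda g\otimes\id)=g,
  \qquad
  \Lambda(\app\circ(h\otimes\id))=h.
\end{equation}
We use the coherence theorem~\cite[\S XI.1]{ML98} in the following form.
\emph{Let $p,p'$ be patterns in the same variables, and assign an object to each
variable. All formal composites of $\alpha,\lu,\ru,\sw$ and their inverses,
tensored with identities, that rearrange $p$ into $p'$ denote the same natural
isomorphism.} We call it \emph{canonical} and write it $\can$.

An \emph{interpretation} in $\catC$ chooses an object $\sem{X}$ for each ground
type, extended to all types by the structure of $\catC$, and a morphism
$\sem{f}:\sem{\tA_1}\otimes\dots\otimes\sem{\tA_n}\to\sem{\tA}$ for each symbol
in $\Sigma$. Let $\sem{\Gamma}$ be the interpretation of the type of $p_\Gamma$.
A judgement $\Gamma\rhd v:\tA$ denotes the morphism
$\sem{v}:\sem{\Gamma}\to\sem{\tA}$ given by
\begin{equation}\label{eq:sem}
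\begin{gathered}
  \sem{x}=\id,\qquad
  \sem{\lambda x.\,v}=\Lambda(\sem{v}\circ\can),\\
  \sem{o(v_1,\dots,v_n)}
    =\sem{o}\circ(\sem{v_1}\otimes\dots\otimes\sem{v_n})\circ\can.
\end{gathered}
\end{equation}
The first $\can$ rearranges $p_\Gamma\otimes x$ into $p_{\Gamma,x}$, and the
second rearranges $p_E$ into $p_{\Gamma_1}\otimes\dots\otimes p_{\Gamma_n}$.
Naturality and~\eqref{eq:adj} give
\[
  \lu\circ(m\otimes n)=n\circ\lu\circ(m\otimes\id),
  \qquad
  \mathsf{e}\circ(m\otimes\Lambda\Lambda n)
     =n\circ\alpha\circ\sw\circ(m\otimes\id),
\]
so~\eqref{eq:sem} agrees with the interpretation in~\cite{DN22} also for the last
two operations. For the rest of this section we mostly leave canonical morphisms
implicit, as coherence and naturality permit. The two identities above then yield
\begin{equation}\label{eq:elim}
  \sem{\ue{v}{w}}=\sem{w}\circ(\id\otimes\sem{v}),
  \qquad
  \sem{\te{v}{w}}=\sem{w}\circ(\id\otimes\sem{v}).
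\end{equation}

\begin{lemma}[Exchange and Substitution]\label{lem:subst}\leavevmode
\begin{enumerate}
\item[(a)] If $\Gamma\rhd v:\tA$ and $\Gamma'$ is a permutation of $\Gamma$, then
$\Gamma'\rhd v:\tA$ and $\sem{\Gamma'\rhd v}=\sem{\Gamma\rhd v}\circ\can$.
\item[(b)] If $\Gamma,x:\tA\rhd v:\tB$ and $\Delta\rhd w:\tA$, then
$\Gamma,\Delta\rhd v[w/x]:\tB$ and
$\sem{v[w/x]}=\sem{v}\circ(\id\otimes\sem{w})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and then (b) by induction on $v$. Both are immediate for a variable.

Let $v=o(v_1,\dots,v_n)$. In (a), $\Gamma'$ is a shuffle of permutations of the
$\Gamma_i$, and the canonical morphisms supplied by the induction hypothesis
combine into one by coherence. In (b), $x$ is the last variable of exactly one
$\Gamma_i$, and replacing it by $\Delta$ gives a shuffle again. The factor
$\id\otimes\sem{w}$ supplied by the induction hypothesis for $v_i$ moves out of
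the tensor in~\eqref{eq:sem} by functoriality.

For an abstraction, apply the induction hypothesis to the body; in (b), use (a) to
move the bound variable past $x$ and back past $\Delta$. Conclude by
$\Lambda(m\circ(h\otimes\id))=\Lambda m\circ h$, with $h=\can$ in (a) and
$h=\id\otimes\sem{w}$ in (b).
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{r@{\ =\ }l|l}
  (\lambda x.\,u)\,v & u[v/x] & \sem{u}\circ(\id\otimes\sem{v})\\
  \lambda x.\,(v\,x) & v & \sem{v}\\ \hline
  \ue{\ast}{u} & u & \sem{u}\\
  \ue{v}{u[\ast/z]} & u[v/z] & \sem{u}\circ(\id\otimes\sem{v})\\
  \te{v\otimes w}{u} & u[v/x,w/y] &
      \sem{u}\circ(\id\otimes\sem{v}\otimes\sem{w})\\
  \te{v}{u[x\otimes y/z]} & u[v/z] & \sem{u}\circ(\id\otimes\sem{v})\\ \hline
  u[\ue{v}{w}/z] & \ue{v}{u[w/z]} & \sem{u}\circ(\id\otimes m)\\
  u[\te{v}{w}/z] & \te{v}{u[w/z]} & \sem{u}\circ(\id\otimes m)
\end{array}
\]
\caption{The equations of the calculus and their denotations, where
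$m=\sem{w}\circ(\id\otimes\sem{v})$.}
\label{fig:eqs}
\end{figure}

\begin{lemma}\label{lem:eqs}
In every well-typed instance of an equation in Fig.~\ref{fig:eqs}, both sides
denote the morphism in the right-hand column.
\end{lemma}

\begin{proof}
Expand all substitutions by Lemma~\ref{lem:subst}. The first two rows then follow
from~\eqref{eq:adj}. The others follow from~\eqref{eq:elim} and the functoriality
of $\otimes$, since $\sem{\ast}$ and $\sem{x\otimes y}$ are identities.
\end{proof}

\section{From $\V$-equations to enriched categories}
\label{sec:main}

\subsection{The deductive system}

Let $\V$ be a commutative integral quantale. This is a complete lattice with a
commutative and associative product $q\cdot r$ that distributes over all joins and
has the top element $\top$ as unit. Write $r\ll q$ if every $S\subseteq\V$ with
$q\le\bigvee S$ has a finite subset $S'$ with $r\le\bigvee S'$; this implies
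$r\le q$. As in~\cite{DN22}, we assume that $\V$ is continuous, with a basis $B$
that contains $\top$ and is closed under finite joins and products. Thus
\begin{equation}\label{eq:basis}
  q=\bigvee\{r\in B\mid r\ll q\}\qquad\text{for all }q\in\V.
\end{equation}
The standard example is $[0,\infty]$ with the reversed order and addition, where
$B$ consists of the non-negative rationals and $\infty$.

\begin{definition}[Linear $\V\lambda$-theories]
A \emph{$\V$-equation} $\Gamma\rhd v=_q w:\tA$ consists of two terms of type $\tA$
in context $\Gamma$ and a label $q\in B$. A \emph{theory} $T$ consists of $G$,
$\Sigma$, and a class of $\V$-equations called axioms. Its \emph{theorems} form
the least class that contains the axioms, contains $v=_\top w$ and $w=_\top v$ for
each equation $v=w$ of Fig.~\ref{fig:eqs}, and is closed under the rules of
Fig.~\ref{fig:rules}.
\end{definition}

\begin{figure}[ht]
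\begin{gather*}
  \frac{}{v=_\top v}\ \rn{refl}\qquad
  \frac{u=_q v\quad v=_r w}{u=_{q\cdot r}w}\ \rn{trans}\qquad
  \frac{v=_q w\quad r\le q}{v=_r w}\ \rn{weak}\\[6pt]
  \frac{\forall r\ll q.\ v=_r w}{v=_q w}\ \rn{arch}\qquad
  \frac{v=_{q_1}w\ \cdots\ v=_{q_n}w\quad(n\ge0)}
       {v=_{q_1\vee\dots\vee q_n}w}\ \rn{join}\\[6pt]
  \frac{v_1=_{q_1}w_1\ \cdots\ v_n=_{q_n}w_n}
       {K(v_1,\dots,v_n)=_{q_1\cdots q_n}K(w_1,\dots,w_n)}\ \rn{comp}\qquad
  \frac{v=_q w\quad v'=_r w'}{v[v'/x]=_{q\cdot r}w[w'/x]}\ \rn{subst}\\[6pt]
  \frac{\Gamma\rhd v=_q w:\tA\quad\Gamma'\text{ a permutation of }\Gamma}
       {\Gamma'\rhd v=_q w:\tA}\ \rn{perm}
\end{gather*}
\caption{The rules of~\cite{DN22}. All labels lie in $B$. The \emph{constructor}
$K(v_1,\dots,v_n)$ is one of $f(v_1,\dots,v_n)$, $v_1\otimes v_2$, $v_1\,v_2$,
$\ue{v_1}{v_2}$, $\te{v_1}{v_2}$, and $\lambda x.\,v_1$.}
\label{fig:rules}
\end{figure}

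\subsection{Models and soundness}

A \emph{$\V$-category} is a class with a $\V$-valued distance $a$ such that
$a(x,x)=\top$ and $a(x,y)\cdot a(y,z)\le a(x,z)$. It is \emph{separated} if
$a(x,y)=a(y,x)=\top$ implies $x=y$. A map $\varphi$ of $n$ arguments between
$\V$-categories is \emph{non-expansive} (a $\V$-functor on their tensor product)
if
\[
  a(x_1,y_1)\cdots a(x_n,y_n)\ \le\
  a\bigl(\varphi(x_1,\dots,x_n),\varphi(y_1,\dots,y_n)\bigr).
\]
Such maps are closed under fixing an argument, and under plugging one map into
another as long as no argument is repeated. An \emph{isometry} is a
distance-preserving bijection, or equivalently a non-expansive map with a
non-expansive inverse.

\begin{definition}[Models]\label{def:model}
An autonomous category is \emph{$\VSe$-enriched} if its hom-sets are small
separated $\V$-categories and $\circ$, $\otimes$, and $\Lambda$ are non-expansive.
An interpretation in it \emph{satisfies} $v=_q w$ if $q\le a(\sem{v},\sem{w})$,
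and is a \emph{model} of $T$ if it satisfies the axioms of $T$.
\end{definition}

In~\cite{DN22} the whole adjunction $(-\otimes X)\dashv(X\multimap-)$ is required
to be enriched. This is the same condition, because the remaining maps
$g\mapsto g\otimes\id$, $\ X\multimap g=\Lambda(g\circ\app)$, and
$\Lambda^{-1}h=\app\circ(h\otimes\id)$ are built from the three above.

\begin{lemma}\label{lem:sound}
Every model of a theory satisfies all its theorems.
\end{lemma}

\begin{proof}
The equations of Fig.~\ref{fig:eqs} are satisfied by Lemma~\ref{lem:eqs}. Rules
\rn{refl} and \rn{trans} are the axioms of a $\V$-category. Rules \rn{weak},
\rn{join}, and, by~\eqref{eq:basis}, \rn{arch} are sound because the elements
below $a(\sem{v},\sem{w})$ are closed downwards and under joins. In each remaining
rule, by~\eqref{eq:sem} and Lemma~\ref{lem:subst}, a single expression computes
the denotation of either side of the conclusion from the corresponding sides of
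the premises. It is built from $\circ$, $\otimes$, $\Lambda$, and fixed morphisms,
and uses each premise once. Hence it is non-expansive, which makes the rule sound.
\end{proof}

\subsection{Patterns, completeness, and internal language}

Fix a theory $T$. The \emph{provable distance} between two terms with the same
context and type is
\[
  d(v,w)=\bigvee\{q\in B\mid v=_q w\text{ is a theorem}\}.
\]

\begin{lemma}\label{lem:arch}
A $\V$-equation $v=_q w$ is a theorem iff $q\le d(v,w)$.
\end{lemma}

\begin{proof}
Suppose that $q\le d(v,w)$. Each $r\in B$ with $r\ll q$ lies below a finite join
of provable labels, so $v=_r w$ follows by \rn{join} and \rn{weak}. Now apply
\rn{arch}. The converse holds by definition.
\end{proof}

Since products distribute over joins, \rn{refl} and \rn{trans} make $d$ a
$\V$-category structure, while \rn{comp} and \rn{subst} make the constructors and
substitution non-expansive. By \rn{perm}, the order of the context does not affect
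$d$. Write $v\approx w$ if $d(v,w)=d(w,v)=\top$. This equivalence relation
contains the equations of Fig.~\ref{fig:eqs} and is respected by the constructors,
by substitution, and by $d$. The terms $\Gamma\rhd v:\tA$ modulo $\approx$
therefore form a separated $\V$-category $T(\Gamma;\tA)$, which may be large. The
theory is \emph{varietal} if $T(z:\tA;\tB)$ is small for all $\tA$ and $\tB$.

\begin{lemma}[Patterns]\label{lem:pattern}
For every pattern $\Gamma\rhd p:\tP$, context $\Delta$, and type $\tC$, the map
\[
  T(\Delta,z:\tP;\tC)\longrightarrow T(\Delta,\Gamma;\tC),
  \qquad u\longmapsto u[p/z]
\]
is an isometry.
\end{lemma}

\begin{proof}
The map is non-expansive, being a substitution. If $p$ is a variable, its inverse
is the opposite renaming. If $p$ is $\ast$ or $x\otimes y$, the middle four
equations of Fig.~\ref{fig:eqs} say that its inverse sends $w$ to $\ue{z}{w}$ or
to $\te{z}{w}$, respectively. All these inverses are non-expansive. For a general
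$p=p_1\otimes p_2$ and fresh $x,y$ we have
$u[p/z]=u[x\otimes y/z][p_1/x][p_2/y]$, so by induction the map is a composite of
three isometries.
\end{proof}

The \emph{syntactic category} $\Syn(T)$ has the types as objects and
$T(z:\tA;\tB)$ as morphisms $\tA\to\tB$. Writing $g\at{v}$ for $g[v/z]$, the
identity is $z$ and composition is $h\circ g=h\at{g}$. The category laws are the
unit and associativity laws of substitution.

Take $\Delta$ empty in Lemma~\ref{lem:pattern}. It says that \emph{two morphisms
that agree on one pattern are equal}, and that for each pattern
$\Gamma\rhd p:\tP$ and term $\Gamma\rhd v:\tA$ there is a morphism
$(p\mapsto v):\tP\to\tA$, with
\begin{equation}\label{eq:iso}
  (p\mapsto v)\at{p}\approx v,
  \qquad
  d\bigl((p\mapsto v),(p\mapsto w)\bigr)=d(v,w).
\end{equation}
We use this to define the autonomous structure. The tensor and exponential of
objects are the type constructors. The tensor of morphisms is written $\boxtimes$,
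to keep it apart from the tensor of terms.
\begin{equation}\label{eq:structure}
\begin{gathered}
  g\boxtimes h=(x\otimes y\mapsto g\at{x}\otimes h\at{y}),\qquad
  \Lambda g=(x\mapsto\lambda y.\,g\at{x\otimes y}),\\
  \app=(x\otimes y\mapsto x\,y),\qquad
  \alpha=(x\otimes(y\otimes t)\mapsto(x\otimes y)\otimes t),\\
  \sw=(x\otimes y\mapsto y\otimes x),\qquad
  \lu=({\ast}\otimes x\mapsto x),\qquad
  \ru=(x\otimes{\ast}\mapsto x).
\end{gathered}
\end{equation}
Since substitution respects $\approx$, these formulas also apply with arbitrary
terms in place of the variables. For example,
$(g\boxtimes h)\at{v\otimes w}\approx g\at{v}\otimes h\at{w}$.

\begin{lemma}\label{lem:syn}
If $T$ is varietal, then $\Syn(T)$ is a $\VSe$-enriched autonomous category. Its
canonical morphism rearranging $p$ into $p'$ is $(p\mapsto p')$.
\end{lemma}

\begin{proof}
\emph{Monoidal structure.} Both $(g'\boxtimes h')\circ(g\boxtimes h)$ and
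$(g'\circ g)\boxtimes(h'\circ h)$ send $x\otimes y$ to
$g'\at{g\at{x}}\otimes h'\at{h\at{y}}$, and $\id\boxtimes\id$ fixes $x\otimes y$.
So $\boxtimes$ is a functor. Each of $\alpha,\sw,\lu,\ru$ has the form
$(p\mapsto p')$ for patterns $p,p'$, and so has the inverse $(p'\mapsto p)$. Both
paths of its naturality square for morphisms $g_i$ send $p$ to $p'$ with each
variable $x_i$ replaced by $g_i\at{x_i}$.

By~\eqref{eq:structure}, these four morphisms and their inverses, also when
tensored with identities, perform on a pattern exactly the rearrangement that they
stand for. So every formal composite that rearranges $p$ into $p'$ sends $p$ to
$p'$, and hence equals $(p\mapsto p')$. This proves all the coherence axioms and
the last claim. For instance, both sides of the pentagon send
$x_1\otimes(x_2\otimes(x_3\otimes x_4))$ to
$((x_1\otimes x_2)\otimes x_3)\otimes x_4$.

\emph{Closed structure.} The identities~\eqref{eq:adj} hold by the first two
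equations of Fig.~\ref{fig:eqs}:
\begin{align*}
  \bigl(\app\circ(\Lambda g\boxtimes\id)\bigr)\at{x\otimes y}
    &\approx(\lambda t.\,g\at{x\otimes t})\,y\approx g\at{x\otimes y},\\
  \bigl(\Lambda(\app\circ(h\boxtimes\id))\bigr)\at{x}
    &\approx\lambda y.\,(h\at{x}\,y)\approx h\at{x}.
\end{align*}

\emph{Enrichment.} The terms $h\at{g}$, $\ g\at{x}\otimes h\at{y}$, and
$\lambda y.\,g\at{x\otimes y}$ are built by constructors and substitution without
repeating $g$ or $h$, so they are non-expansive in these arguments.
By~\eqref{eq:iso}, so are $h\circ g$, $\ g\boxtimes h$, and $\Lambda g$.
\end{proof}

\begin{theorem}[Soundness \& Completeness]\label{thm:complete}
Let $T$ be a varietal theory. The theorems of $T$ are exactly the $\V$-equations
satisfied by all its models.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound}, it suffices to find an interpretation that satisfies
exactly the theorems, since it is then a model. In $\Syn(T)$, interpret each ground
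type as itself and each symbol $f$ as
$(x_1\otimes\dots\otimes x_n\mapsto f(x_1,\dots,x_n))$. Then every type denotes
itself, and every operation satisfies
\begin{equation}\label{eq:op}
  \sem{o}\at{v_1\otimes\dots\otimes v_n}\approx o(v_1,\dots,v_n).
\end{equation}
For the first four rows of Fig.~\ref{fig:ops} this holds by definition. For the
last two, let $s,t$ be variables. Lemma~\ref{lem:pattern} gives
\[
  \lu\at{s\otimes t}\approx\ue{s}{t},
  \qquad
  \mathsf{e}\at{s\otimes t}\approx\te{s}{t\,x\,y},
\]
because putting $\ast$ for $s$ turns both sides of the first into $t$, and putting
$x\otimes y$ for $s$ turns both sides of the second into $t\,x\,y$. Substituting
the two arguments for $s$ and $t$, and using
$(\lambda x.\lambda y.\,w)\,x\,y\approx w$, we obtain~\eqref{eq:op}.

We now show by induction that $\sem{v}\at{p_\Gamma}\approx v$ for every
$\Gamma\rhd v:\tA$. This is clear for a variable. For an operation, the three
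factors in~\eqref{eq:sem} act as
\[
  p_E\ \longmapsto\ p_{\Gamma_1}\otimes\dots\otimes p_{\Gamma_n}
  \ \longmapsto\ v_1\otimes\dots\otimes v_n
  \ \longmapsto\ o(v_1,\dots,v_n)
\]
by Lemma~\ref{lem:syn}, the induction hypothesis, and~\eqref{eq:op}. For an
abstraction,
\[
  \sem{\lambda x.\,v}\at{p_\Gamma}
  \approx\lambda x.\,\sem{v}\at{\can\at{p_\Gamma\otimes x}}
  \approx\lambda x.\,\sem{v}\at{p_{\Gamma,x}}
  \approx\lambda x.\,v.
\]
Thus $\sem{v}=(p_\Gamma\mapsto v)$, and~\eqref{eq:iso} gives
$d(\sem{v},\sem{w})=d(v,w)$. By Lemma~\ref{lem:arch}, the interpretation satisfies
$v=_q w$ precisely when this is a theorem.
\end{proof}

Next, let $\catC$ be a $\VSe$-enriched autonomous category. Its theory
$\Lang(\catC)$ has the objects of $\catC$ as ground types and the morphisms of
$\catC$ as unary symbols, all interpreted as themselves. For each type $\tA$ it
also has symbols $\phi_\tA:\tA\to\sem{\tA}$ and $\psi_\tA:\sem{\tA}\to\tA$, where
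the object $\sem{\tA}$ is regarded as a ground type; these are interpreted as
identities. The axioms are all the $\V$-equations that this interpretation
satisfies.

\begin{theorem}[Internal language]\label{thm:internal}
The theory $\Lang(\catC)$ is varietal, and interpretation is a $\VSe$-enriched
equivalence $F:\Syn(\Lang(\catC))\to\catC$.
\end{theorem}

\begin{proof}
Put $F\tA=\sem{\tA}$ and $Fg=\sem{g}$ for $z:\tA\rhd g:\tB$. Then
\[
  d(g,h)=a(Fg,Fh).
\]
Indeed, $\le$ is Lemma~\ref{lem:sound}, and $\ge$ follows from~\eqref{eq:basis}
because $g=_q h$ is an axiom for every $q\in B$ below $a(Fg,Fh)$. By separation,
$F$ is well defined and injective on $\approx$-classes. It is surjective on
hom-sets, as any $m:F\tA\to F\tB$ is the denotation of
$\psi_\tB(m(\phi_\tA(z)))$. So $F$ is an isometry on hom-sets, and in particular
the theory is varietal. By Lemma~\ref{lem:subst}, $F$ is a functor.

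Let $J$ send each object $X$ of $\catC$ to the ground type $X$, and act on
morphisms by the inverse isometries. Then $J$ is an enriched functor with
$FJ=\mathrm{Id}$. Since $F$ is full and faithful, the morphisms $\tA\to JF\tA$
that it sends to identities form a natural isomorphism $\mathrm{Id}\cong JF$.
\end{proof}

\begin{remark}
The functor $F$ also preserves the autonomous structure strictly. Applying
Lemmas~\ref{lem:subst} and~\ref{lem:sound} to~\eqref{eq:iso} gives
$F(p\mapsto v)\circ\sem{p}=\sem{v}$, and $\sem{p}$ is canonical
by~\eqref{eq:sem}. For the morphisms in~\eqref{eq:structure} this says that
$F(g\boxtimes h)=Fg\otimes Fh$ and that $F$ preserves $\Lambda$, $\app$, $\alpha$,
$\sw$, $\lu$, and $\ru$.
\end{remark}

\begin{remark}[The symmetric case]
A theory is \emph{symmetric} if its theorems are also closed under passing from
$v=_q w$ to $w=_q v$. Its models are taken in categories whose distances are
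symmetric. The extra rule is sound in such a category $\catC$, so $\Lang(\catC)$ is
symmetric. Conversely, if $T$ is symmetric then so is the distance $d$ of
$\Syn(T)$. Theorems~\ref{thm:complete} and~\ref{thm:internal} therefore hold in
the symmetric setting with the same proofs.
\end{remark}

\section{Conclusions and future work}
\label{sec:concl}

We derived the completeness theorem of~\cite{DN22} from a single isometry between
spaces of terms, and then obtained the internal language theorem from soundness.
The unenriched theorems for locally small categories were not assumed. They are the
symmetric case of the results above for $\V=\{0\le1\}$.

\medskip\noindent
\textbf{The role of continuity.} The way-below relation and~\eqref{eq:basis} were
used only for the soundness of \rn{arch}, in Lemma~\ref{lem:arch}, and in the first
step of Theorem~\ref{thm:internal}. Suppose that we take $B=\V$ and replace
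\rn{arch} and \rn{join} by one rule for arbitrary joins. These three steps are then
immediate, so both theorems hold for the resulting system over every commutative
integral quantale.

\medskip\noindent
\textbf{Future work.} It would be useful to know whether the extensions
in~\cite{DN23b,NS26} can be treated in the same way. For additive disjunction, the
natural candidate is a version of Lemma~\ref{lem:pattern} with a finite family of
patterns, one for each branch.

\end{document}
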